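\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theoremalpha}{Theorem}
\renewcommand{\thetheoremalpha}{\Alph{theoremalpha}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand\R{\mathbb{R}}
\newcommand\Q{\mathbb{Q}}
\newcommand\C{\mathbb{C}}
\renewcommand\P{\mathbb{P}}
\newcommand\eps{\varepsilon}
\newcommand{\mc}{\mathcal}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Eff}{Eff}
\newcommand{\bp}{\mathbf B_+}
\newcommand{\okbd}{\Delta_{Y_\bullet}}
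\newcommand{\oklim}{\Delta^{\lim}_{Y_\bullet}}
\newcommand{\okcone}{\Delta^{\infty}_{Y_\bullet}}
\newcommand{\kn}{\kappa_\nu}
\newcommand{\nb}{\nu_{\mathrm{BDPP}}}

\begin{document}

\title{Okounkov cones and Nakayama's numerical dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We associate to a pseudoeffective divisor a convex cone built from the Okounkov bodies of its perturbations. For a very general flag, this cone is an orthant whose dimension is Nakayama's invariant $\kappa_\nu$, the largest of the numerical Iitaka dimensions. We obtain an intersection-theoretic formula for $\kappa_\nu$, and use it to prove Nakayama's addition inequality and vanishing theorems of Kawamata-Viehweg and Bogomolov-Sommese type for this invariant. We also show that $\kappa_\nu$ is not controlled by the growth of sections: there are effective Cartier divisors $D$ with $h^0(mD+A)=O(m^3)$ for every $A$ and with $\kappa_\nu(D)$ arbitrarily large.
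\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a smooth complex projective variety of dimension $n$. The Okounkov body $\okbd(L)\subseteq\R^n$ of a big divisor $L$ with respect to an admissible flag $Y_\bullet$, constructed by Lazarsfeld-Musta\c{t}\u{a} (\cite{LM}) and Kaveh-Khovanskii (\cite{KK}), has Euclidean volume $\vol(L)/n!$. For a pseudoeffective divisor $D$, the first invariant to recover is the numerical Iitaka dimension. With this aim, Choi-Hyun-Park-Won (\cite{CHPW}) studied the limiting Okounkov body
$$
\oklim(D)=\bigcap_{t>0}\okbd(D+tA),
$$
where $A$ is ample; see also \cite{B}.

At that time the various numerical Iitaka dimensions were believed to coincide (\cite{Leh}, \cite{Eck}). Lesieutre (\cite{Les}) showed that they do not. What remains true is
$$
\kappa(D)\leq\nb(D)\leq\kappa_\sigma(D)\leq\kappa_\sigma^+(D)\leq\kn(D)
$$
(see \cite[Section V.2]{N} and \cite{CP1}). Here $\nb(D)$ is the largest $k$ for which the positive product $\langle D^k\rangle$ is nonzero. The next two invariants measure the growth of $h^0(\lfloor mD\rfloor+A)$: $\kappa_\sigma(D)$ is the largest integer $k$ such that this is not $o(m^k)$ for some $A$, and $\kappa^+_\sigma(D)$ is the least integer $k$ such that it is $O(m^k)$ for every $A$. The last one, $\kn(D)$, is the least dimension of a subvariety along which the effective divisors in the classes $sD+A$, $s>0$, have bounded multiplicity.\footnote{We follow the notation of \cite{N}. The invariant written $\kappa_\nu$ in \cite{CHPW} is our $\kappa_\sigma$.}

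The lower end of this chain is well understood. Choi-Park (\cite{CP1}) proved that $\nb(D)$ is the invariant computed by the limiting Okounkov bodies. At the upper end, Lesieutre's example left $\kn(D)$ without a numerical formula. It also left open whether $\kn=\kappa_\sigma^+$. In this paper we find such a formula, derive the main properties of $\kn$ from it, and show that $\kn$ is not bounded by any function of $\kappa_\sigma^+$.

\smallskip

The cone spanned by $\oklim(D)$ is $\bigcup_s\bigcap_t\okbd(sD+tA)$. We take the two limits in the opposite order.

\begin{definition}
The \emph{Okounkov cone} of a pseudoeffective $\R$-divisor $D$ with respect to $Y_\bullet$ is
$$
\okcone(D):=\bigcap_{t>0}\ \overline{\bigcup_{s>0}\okbd(sD+tA)}\ \subseteq\ \R^n_{\geq0}.
$$
\end{definition}

Take $A$ very ample. By a \emph{very general flag} we mean a flag cut out successively by very general members of $|A|$; it can be chosen independently of $D$. For a big divisor $L$, we write $v_j(L):=\langle L^j\rangle\cdot A^{n-j}$ (see Subsection \ref{subsec-pos}).

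\begin{theoremalpha}[=Theorem \ref{main}]\label{A}
Let $D$ be a pseudoeffective $\R$-divisor on $X$, and $Y_\bullet$ be a very general flag. Then
$$
\okcone(D)=\{0\}^{n-\kn(D)}\times\R_{\geq0}^{\kn(D)}.
$$
Furthermore, for $1\leq k\leq n$ we have
$$
\kn(D)\geq k\quad\text{if and only if}\quad \lim_{s\to\infty}\frac{v_k(sD+A)}{v_{k-1}(sD+A)}=\infty.
$$
\end{theoremalpha}

The proof shows that $\okbd(D+tA)$ lies between a simplex and a box with the same side lengths. As $t\to0$, exactly $\nb(D)$ sides stay bounded away from zero, and exactly $n-\kn(D)$ sides have order $t$. The numerical Iitaka dimensions can differ only because of sides of intermediate size (Corollary \ref{dichotomy}). There is also a dual description of $\kn(D)$ by movable curves orthogonal to $D$ (Proposition \ref{duality}).

\smallskip

Our first application concerns algebraic fiber spaces. Nakayama stated the following inequality for $\kappa_\sigma$ in \cite[Theorem V.4.1]{N}. As Fujino explains in \cite{F}, after Lesieutre's example the argument gives only a weaker statement. For canonical divisors, the inequality for $\nb$ was proved by Choi-Park (\cite{CP2}).

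\begin{theoremalpha}[=Theorem \ref{addition}]\label{B}
Let $f:X\to Y$ be an algebraic fiber space of smooth projective varieties with very general fiber $F$, and $(X,\Theta)$ be a log canonical pair. Let $D$ be an $\R$-divisor such that $D-(K_{X/Y}+\Theta)$ is nef and $D|_F$ is pseudoeffective. Then for every pseudoeffective $\R$-divisor $Q$ on $Y$, we have
$$
\kn(D+f^*Q)\geq\kn(D|_F)+\kn(Q).
$$
\end{theoremalpha}

A vanishing theorem becomes stronger when the numerical dimension in it is replaced by a larger one. The Kawamata-Viehweg and Bogomolov-Sommese theorems have extensions to pseudoeffective divisors in terms of numerical dimensions that are at most $\nb$ (\cite{Bth}, \cite{Cao1}). We obtain versions for $\kn$.

\begin{theoremalpha}[=Theorem \ref{vanishing}]\label{C}
Let $L$ be a pseudoeffective Cartier divisor on $X$.
\begin{enumerate}
\item Let $G_i$ be effective $\R$-divisors whose classes converge to that of $L$. Suppose that for some $\delta\in(0,1)$ the multiplier ideal $\mc J:=\mc J(X,cG_i)$ is independent of $i$ and of $c\in[1-\delta,1+\delta]$. Then
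$$
H^q(X,\mc O_X(K_X+L)\otimes\mc J)=0\quad\text{for }q>n-\kn(L).
$$
\item If $\mc O_X(L)\subseteq\Omega^p_X(\log\Theta)$ for a reduced simple normal crossing divisor $\Theta$, then $\kn(L)\leq p$.
\end{enumerate}
\end{theoremalpha}

For nef $L$, the hypothesis of (1) holds with $\mc J=\mc O_X$, and we recover the classical statement. Part (2) implies that $h^0(mL+A)=O(m^p)$ for every $A$.

\smallskip

Finally, Theorem \ref{A} makes $\kn$ computable in examples.

\begin{theoremalpha}[=Examples \ref{ex1} and \ref{ex2}]\label{D}\hfill
\begin{enumerate}
\item For all integers $1\leq a\leq k\leq n-1$, there is a simple normal crossing divisor $D$ on a smooth projective $n$-fold with $\kappa(D)=\nb(D)=a$ and $\kn(D)=k$.
\item For every $r\geq1$, there is a simple normal crossing divisor $D$ on a smooth projective $3r$-fold with
$$
\kappa(D)=\nb(D)=1,\qquad \kappa_\sigma^+(D)\leq3,\qquad \kn(D)=2r.
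$$
\end{enumerate}
\end{theoremalpha}

If one of $\nb(D)$ and $\kn(D)$ is $0$ or $n$, then the two agree (\cite[Section V.2]{N}). Thus (1) determines all possible pairs $(\nb,\kn)$ in each dimension.

\smallskip

Several of our tools have precedents. Comparisons of Okounkov bodies with boxes go back to the successive minima of Ambro-Ito (\cite{AI}) and Balla\"y (\cite{Ba}), and very general complete intersection flags were used by Jow (\cite{Jow}). Lemma \ref{count} refines Nakayama's dimension count for $\kappa_\sigma\leq\kn$ by differentiating sections, as in \cite{EKL}. The use of split projective bundles in Section \ref{exsec} follows Cutkosky (\cite{Cu}) and Nakayama. The chain of inequalities in Example \ref{ex2} is modelled on an example of Sturm in semidefinite programming (\cite{St}).

\medskip

Section \ref{prelimsec} recalls positive intersection numbers, restricted volumes and numerical domination, and proves one estimate for each. In Section \ref{oksec} we describe the Okounkov bodies of a very general flag and prove Theorem \ref{A}. Theorems \ref{B} and \ref{C} are proved in Section \ref{appsec}, and Section \ref{exsec} contains the examples.

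\section{Preliminaries}\label{prelimsec}

We work over $\C$. Throughout, $X$ is a smooth projective variety of dimension $n$, and $A$ is a very ample divisor on it. Divisors have real coefficients unless we say otherwise, and subvarieties are irreducible. A \emph{model} of $X$ is a smooth projective variety with a birational morphism to $X$. We omit pullbacks from the notation, and write $L\leq L'$ if $L'-L$ is pseudoeffective on a common model. Recall that
\begin{equation}\label{mono}
N_1\cdots N_n\leq N_1'\cdots N_n'\quad\text{for nef divisors }N_i\leq N_i'.
\end{equation}
For positive functions, $f\asymp g$ means that $f/g$ and $g/f$ are bounded.

\subsection{Positive intersection numbers}\label{subsec-pos}\hfill

For a big divisor $L$ and $0\leq j\leq n$, we set (\cite{BDPP}, \cite{BFJ})
$$
v_j(L):=\sup\{N^j\cdot A^{n-j}\mid N\text{ is nef on a model of $X$ and }N\leq L\}.
$$
This function is positive, monotone and homogeneous of degree $j$, hence continuous on the big cone. For pseudoeffective $D$, the invariant $\nb(D)$ is the largest $j$ with $\lim_{t\to0+}v_j(D+tA)>0$.

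Let $L$ be a big $\Q$-divisor. We denote by $mM_m$ the free part of $|mL|$ on a resolution of its base ideal, and call $M_m$ a \emph{normalized free part} of $L$. If $N\leq L$ is nef and $0<\eta<1$, then
\begin{equation}\label{free}
(1-\eta)N\leq M_m\quad\text{for all sufficiently divisible }m.
\end{equation}
Indeed, $L-(1-\eta)N$ is big, so $L$ is $\Q$-linearly equivalent to the sum of an effective divisor and an ample $\Q$-divisor $N'\geq(1-\eta)N$. It follows that $v_j(L)=\lim_mM_m^j\cdot A^{n-j}$, where such limits are taken over sufficiently divisible $m$. In particular $v_n=\vol$, by Fujita approximation. The Khovanskii-Teissier inequalities show that for every big divisor $L$ the ratios
$$
\rho_j(L):=v_j(L)/v_{j-1}(L)
$$
satisfy $\rho_1(L)\geq\cdots\geq\rho_n(L)$.

The next lemma bounds $\rho_k$ from below by a ratio computed on special complete intersections. It is analogous to the min-max principle for eigenvalues.

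\begin{lemma}\label{minmax}
Let $L$ be a big divisor, and $N\leq L$ be a nef and big divisor on a model. Let $1\leq k\leq n$ and $0\leq j\leq n-k$, and let $H$ be a nef divisor on $X$ with $H^j\cdot A^{n-j}>0$. Put $\Omega:=H^j\cdot A^{n-k-j}$. Then
$$
\frac{N^k\cdot\Omega}{N^{k-1}\cdot A\cdot\Omega}\leq 2^jk\,\rho_k(L).
$$
\end{lemma}

\begin{proof}
Suppose first that $j=0$. By continuity we may enlarge $L$ slightly and assume that it is a $\Q$-divisor. Let $ky$ be the left hand side, and let $W$ be the intersection of $n-k$ very general members of $|A|$. Siu's inequality (\cite[Theorem 2.2.15]{Laz}) says that a difference $N_1-N_2$ of nef divisors on a $k$-fold is big if $N_1^k>kN_1^{k-1}\cdot N_2$. Hence $(N-yA)|_W$ is pseudoeffective. Since $W$ is very general, (\ref{free}) shows that $(M_m-(1-\eta)yA)|_W$ is pseudoeffective for rational $\eta\in(0,1)$ and sufficiently divisible $m$. Intersecting with $M_m^{k-1}$ and passing to the limit gives $v_k(L)\geq y\,v_{k-1}(L)$.

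For general $j$, we use the inequality
\begin{equation}\label{rayleigh}
(N\cdot H\cdot\Pi)(A^2\cdot\Pi)\leq2(N\cdot A\cdot\Pi)(H\cdot A\cdot\Pi),
\end{equation}
valid for every product $\Pi$ of $n-2$ nef divisors (cf.\ \cite{BH}). To see it, let $q(x,y):=x\cdot y\cdot\Pi$. We may assume that $q(A,A)=1$. By the Hodge index theorem, $q$ is negative semidefinite on $A^\perp$. The projections $N',H'$ of $N,H$ to $A^\perp$ satisfy $-q(N',N')\leq q(N,A)^2$ and $-q(H',H')\leq q(H,A)^2$. Thus $|q(N',H')|\leq q(N,A)q(H,A)$, which gives (\ref{rayleigh}).

Now take $\Pi=N^{k-1}\cdot H^i\cdot A^{n-k-i-1}$ for $0\leq i<j$. Then (\ref{rayleigh}) says that the ratio in the lemma at most doubles when the exponent of $H$ passes from $i$ to $i+1$. All denominators are positive by (\ref{mono}), because $N$ is big.
\end{proof}

\subsection{Restricted volume}\hfill

Let $W\subseteq X$ be a subvariety of dimension $l$, and $L$ be a big $\Q$-divisor. We write $H^0(X|W,mL)$ for the image of $H^0(X,mL)$ in $H^0(W,mL|_W)$, and
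$$
\vol_{X|W}(L):=\limsup_m\frac{h^0(X|W,mL)}{m^l/l!}.
$$
If $W\not\subseteq\bp(L)$, then by \cite[Theorem 2.13]{ELMNP} we have
\begin{equation}\label{fujita}
\vol_{X|W}(L)=\lim_mM_m^l\cdot W',
\end{equation}
where $W'$ denotes the strict transform of $W$.

\begin{lemma}\label{restr}
There is a constant $C_W$ with the following properties.
\begin{enumerate}
\item If $N$ is nef on a model that is isomorphic to $X$ over the generic point of $W$, then $N^l\cdot W'\leq C_W\,N^l\cdot A^{n-l}$.
\item For every big $\Q$-divisor $L$, we have $\vol_{X|W}(L)\leq C_W\,v_l(L)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose $d$ such that $\mc I_W(dA)$ is globally generated, and put $C_W:=d^{n-l}$. Let $Z_0$ be the model in (1). For $1\leq i\leq n-l$, let $Z_i\supseteq W'$ be a component of the intersection of $Z_{i-1}$ with the pullback of a general member of $|\mc I_W(dA)|$. Then $Z_{n-l}=W'$ and
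$$
N^l\cdot A^{n-l-i}\cdot Z_i\leq d\,N^l\cdot A^{n-l-i+1}\cdot Z_{i-1}.
$$
This proves (1).

In (2) we may assume that $W$ is not contained in the stable base locus of $L$. Then $W\not\subseteq\bp(L+\delta A)$ for rational $\delta>0$. By (\ref{fujita}) and (1),
$$
\vol_{X|W}(L)\leq\vol_{X|W}(L+\delta A)\leq C_W\,v_l(L+\delta A),
$$
and we let $\delta\to0$.
\end{proof}

\subsection{Numerical domination}\hfill

For a subvariety $W\subsetneq X$ and a big divisor $L$, let
$$
\mu_W(L):=\sup\{\mult_WG\mid G\text{ is effective and }G\equiv L\}.
$$
If $E$ is a prime divisor on a model with $\ord_E=\mult_W$, then $\mu_W(L)$ is the largest $y$ with $yE\leq L$.

\begin{definition}
A pseudoeffective divisor $D$ \emph{numerically dominates} $W$ if $\mu_W(sD+A)$ is unbounded as $s\to\infty$. We let $\kn(D)$ be the least dimension of a subvariety $W\subsetneq X$ that $D$ does not numerically dominate, and put $\kn(D):=n$ if there is none.
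\end{definition}

\begin{remark}
This definition is independent of $A$, and it agrees with the one in \cite[Section V.2]{N}. There one takes a model on which $\mc I_W$ generates $\mc O(-E_W)$ and an ample divisor $A'$ on it, and requires $yE_W\leq sD+A'$ for arbitrarily large $s$ and $y$. Each of $A,A'$ is bounded by a multiple of the other, and $E\leq E_W$. So Nakayama's condition implies ours. Conversely, the inclusions $\mc I_W^{(np)}\subseteq\mc I_W^p$ of \cite{ELS} give $\frac1n(\mult_WG)E_W\leq G$ for every effective divisor $G$ on $X$.
\end{remark}

In the next lemma, it is essential that the constant does not depend on $L$.

\begin{lemma}\label{count}
Let $W\subsetneq X$ be a subvariety of dimension $l$. There is a constant $C$ such that for every divisor $L\geq A$ and every $y\geq1$,
$$
\vol(L)>Cy^n\,v_l(L)\quad\text{implies}\quad\mu_W(L)\geq y.
$$
\end{lemma}

\begin{proof}
Fix prime divisors $B_i\not\supseteq W$ whose classes span $\mathrm N^1(X)_\Q$. Fix rational vector fields $\xi_1,\dots,\xi_{n-l}$ that are regular at the generic point of $W$ and span its normal space there. Choose an effective integral divisor $T\not\supseteq W$ whose support contains the $B_i$, and such that $T-T_{\rm red}$ bounds the poles of each $\xi_i$. We regard sections as rational functions. For every integral divisor $Z$ supported on $T$, differentiation then gives maps
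$$
\xi_i:H^0(X,Z)\to H^0(X,Z+T).
$$
Fix $c$ with $T\leq cA$.

The assumed inequality is an open condition. After decreasing $L$ and increasing $y$ slightly, we may suppose that $y\in\Q$, that $L$ is a $\Q$-linear combination of the $B_i$, and that $A\leq2L$. Let $m$ be sufficiently divisible. The divisor of a section $g\in H^0(X,mL)$ has multiplicity at least $my$ along $W$ if and only if
$$
\big(\xi_1^{a_1}\cdots\xi_{n-l}^{a_{n-l}}g\big)\big|_W=0\quad\text{whenever }a_1+\dots+a_{n-l}<my.
$$
Each of these derivatives lies in $H^0(X,m(L+yT))$. So the number of linear conditions imposed on $g$ is at most
$$
(my)^{n-l}\,h^0(X|W,m(L+yT)).
$$
We have $L+yT\leq(1+2c)yL$. By Lemma \ref{restr}, the number of conditions is at most
$$
\big((1+2c)^lC_W\,y^n\,v_l(L)+o(1)\big)m^n.
$$
With $C:=n!(1+2c)^lC_W$, this is less than $h^0(X,mL)$ for large $m$.
\end{proof}

\section{Okounkov cone of a pseudoeffective divisor}\label{oksec}

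\subsection{Okounkov body $\okbd(L)$ for a very general flag}\hfill

An admissible flag $Y_\bullet$ defines a valuation $\nu_{Y_\bullet}=(\nu_1,\dots,\nu_n)$ by successive orders of vanishing. For a big divisor $L$, the body $\okbd(L)$ is the closure of the set of vectors $\nu_{Y_\bullet}(G)$ with $G\equiv L$ effective. These bodies are fibers of a closed convex cone over $\mathrm N^1(X)_\R$ (\cite[Theorem B]{LM}).

Let $L$ be a big $\Q$-divisor with $Y_i\not\subseteq\bp(L)$. The restricted series $H^0(X|Y_i,mL)$ has an Okounkov body $\Delta_{X|Y_i}(L)\subseteq\R^{n-i}$ with respect to $Y_i\supseteq\dots\supseteq Y_n$. Its volume is $\vol_{X|Y_i}(L)/(n-i)!$ by \cite[Section 2.4]{LM}, and clearly $\{0\}^i\times\Delta_{X|Y_i}(L)\subseteq\okbd(L)$.

A \emph{very general flag} is obtained as follows. We choose $H_1,\dots,H_n\in|A|$ in turn, each outside countably many proper closed subsets that may depend on the previous choices. We let $Y_i:=H_1\cap\dots\cap H_i$ for $i<n$, and let $Y_n$ be a point of $Y_{n-1}\cap H_n$. The excluded subsets are specified in the proofs. We denote by $e_1,\dots,e_n$ the standard basis of $\R^n$.

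\begin{proposition}\label{box}
For a very general flag $Y_\bullet$, the following hold for every big divisor $L$.
\begin{enumerate}
\item The body $\okbd(L)$ contains the origin. If it contains $(x_1,\dots,x_n)$, then it contains each $x_ie_i$.
\item For $1\leq j\leq n$, the slice $\okbd(L)\cap(\{0\}^{n-j}\times\R^j)$ has $j$-dimensional volume $v_j(L)/j!$.
\end{enumerate}
\end{proposition}

\begin{proof}
Write $L$ as a limit of $\Q$-divisors $L_p$ such that each $L_p-L_{p+1}$ is ample. Then $\okbd(L)$ is the decreasing intersection of the $\okbd(L_p)$, and both assertions pass to this limit. So it suffices to treat a countable set of $\Q$-divisors representing the big rational classes. We may impose countably many conditions on the flag for each of them. Fix one such $L$. We require that $Y_n\not\subseteq\bp(L)$, so that $\okbd(L)$ contains the origin.

\smallskip
\noindent\emph{Step 1. For $1\leq i\leq n-1$, forgetting the first coordinate maps $\Delta_{X|Y_{i-1}}(L)$ into $\Delta_{X|Y_i}(L)$.}

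Let $V_m:=H^0(X|Y_{i-1},mL)$. For sufficiently divisible $m$, this series defines a birational map. Let $Y'\to Y_{i-1}$ be a resolution of its base ideal, with free part $M$. The ring $\bigoplus_pH^0(Y',pM)$ is finite over the subring generated by $V_m$, and the two rings have the same fraction field. Hence there are an integer $q$ and a nonzero $c\in V_{mq}$ with
$$
c\cdot H^0(Y',pM)\subseteq V_{m(p+q)}\quad\text{for all }p.
$$
These data do not involve $H_i$. We require, for all such $m$, that the pullback of $H_i$ to $Y'$ is a prime divisor that is not contained in the fixed part, and that $c$ does not vanish identically on $Y_i$.

Let $h$ define $H_i$, and let $h'\in H^0(X,A)$ be nonzero at $Y_n$. Suppose that $g\in V_m$ has valuation $(a,x')$, where $a$ is its order along $Y_i$. Then $g_1:=(h'/h)^ag$ lies in $H^0(Y',M)$ and has valuation $(0,x')$. The sections $cg_1^p\in V_{m(p+q)}$ restrict nontrivially to $Y_i$. Letting $p\to\infty$, we obtain $x'/m\in\Delta_{X|Y_i}(L)$. The points $(a,x')/m$ are dense in $\Delta_{X|Y_{i-1}}(L)$, so Step 1 follows.

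\smallskip
\noindent\emph{Step 2. Conclusion.}

By Step 1, the projection of $\okbd(L)$ to the last $j$ coordinates and the slice in (2) are both equal to $\Delta_{X|Y_{n-j}}(L)$. We require that, on the countably many models carrying the normalized free parts $M_m$, the strict transform of $Y_{n-j}$ has class $A^{n-j}$. Then (\ref{fujita}) gives $\vol_{X|Y_{n-j}}(L)=v_j(L)$, and (2) follows.

For (1), fix $i$. For each $m$ and each order $a$ along $Y_i$ attained by a section in $H^0(X|Y_{i-1},mL)$, choose one such section $g$. We require that $(g/h^a)|_{Y_i}$ does not vanish at $Y_n$. Then $(a/m)e_i\in\okbd(L)$. If $x\in\okbd(L)$, then $(x_i,\dots,x_n)\in\Delta_{X|Y_{i-1}}(L)$. So $x_i$ is at most the supremum of the numbers $a/m$, and $x_ie_i\in\okbd(L)$.
\end{proof}

From now on $Y_\bullet$ is a very general flag. We let $\eps_j(L)$ be the maximum of the coordinate $x_{n-j+1}$ on $\okbd(L)$. By Proposition \ref{box} (1),
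$$
\mathrm{conv}\{0,\eps_n(L)e_1,\dots,\eps_1(L)e_n\}\subseteq\okbd(L)\subseteq[0,\eps_n(L)]\times\dots\times[0,\eps_1(L)].
$$
Comparing the volumes of slices, we obtain
\begin{equation}\label{sides}
\eps_1(L)\cdots\eps_j(L)\leq v_j(L)\leq j!\,\eps_1(L)\cdots\eps_j(L),\qquad\text{hence}\qquad\eps_j(L)\asymp\rho_j(L),
\end{equation}
with constants independent of $L$.

The functions $\eps_j$ are homogeneous of degree one. They are also monotone. Indeed, if $L\leq L'$ are big and $0<\eta<1$, then $L'-(1-\eta)L$ is big, so its body contains the origin and $(1-\eta)\okbd(L)\subseteq\okbd(L')$.

\subsection{Okounkov cone $\okcone(D)$}\hfill

\begin{theorem}\label{main}
Let $D$ be a pseudoeffective divisor, and $1\leq k\leq n$. The following are equivalent, where all limits are taken as $s\to\infty$.
\begin{enumerate}
\item $\kn(D)\geq k$.
\item $\eps_k(sD+A)\to\infty$.
\item $\rho_k(sD+A)\to\infty$.
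\item $\rho_k(sD+A)$ is unbounded.
\item $\vol(sD+A)/v_{k-1}(sD+A)\to\infty$.
\end{enumerate}
Furthermore, $\okcone(D)=\{0\}^{n-\kn(D)}\times\R_{\geq0}^{\kn(D)}$.
\end{theorem}

\begin{proof}
Each $\eps_j(sD+A)$ is nondecreasing in $s$ and is at least $\eps_j(A)>0$. By (\ref{sides}), conditions (2), (3) and (4) are therefore equivalent. They imply (5), because $\vol/v_{k-1}\asymp\eps_k\cdots\eps_n$.

Assume (5), and let $W$ be a subvariety of dimension $l\leq k-1$. The lower bounds on the $\eps_j$ give $v_l(sD+A)=O(v_{k-1}(sD+A))$. Hence $\vol(sD+A)/v_l(sD+A)\to\infty$, and $\mu_W(sD+A)\to\infty$ by Lemma \ref{count}. This proves (1).

Assume that (4) fails. Then $\rho_j(sD+A)$, and hence $\eps_j(sD+A)$, is bounded for every $j\geq k$. So the first $n-k+1$ coordinates are bounded on $\okbd(sD+A)$, uniformly in $s$. Every effective divisor $G$ satisfies
$$
\mult_{Y_{n-k+1}}G\leq\nu_1(G)+\dots+\nu_{n-k+1}(G).
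$$
Thus $D$ does not numerically dominate $Y_{n-k+1}$, which has dimension $k-1$. So (1) fails.

Finally, let $\kappa:=\kn(D)$, and let $K$ be the closure of the increasing union of the bodies $\okbd(sD+A)$. The equivalence of (1) and (2) shows that, for some constant $C$,
$$
\{0\}^{n-\kappa}\times\R^\kappa_{\geq0}\subseteq K\subseteq[0,C]^{n-\kappa}\times\R^\kappa_{\geq0}.
$$
Since $\okcone(D)=\bigcap_{t>0}tK$, the last assertion follows.
\end{proof}

We can now say exactly when the volume behaves as it does for a nef divisor.

\begin{corollary}\label{dichotomy}
Let $D$ be a pseudoeffective divisor, $\nu:=\nb(D)$ and $\kappa:=\kn(D)$. As $t\to0+$, we have
$$
\begin{array}{ll}
\eps_j(D+tA)\asymp1&\text{for }j\leq\nu,\\
\eps_j(D+tA)\to0\ \text{ and }\ \eps_j(D+tA)/t\to\infty&\text{for }\nu<j\leq\kappa,\\
\eps_j(D+tA)\asymp t&\text{for }j>\kappa.
\end{array}
$$
Consequently, $\vol(D+tA)\asymp t^{n-\nu}$ if $\nu=\kappa$. If $\nu<\kappa$, then
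$$
\vol(D+tA)/t^{n-\nu}\to\infty\quad\text{and}\quad\vol(D+tA)/t^{n-\kappa}\to0.
$$
\end{corollary}

\begin{proof}
By (\ref{sides}) and the inequalities $\rho_1\geq\dots\geq\rho_n$, the limit of $\eps_j(D+tA)$ is positive exactly for $j\leq\nu$. Since $\eps_j(D+tA)/t=\eps_j(t^{-1}D+A)$, the rest follows from Theorem \ref{main} and $\vol\asymp\eps_1\cdots\eps_n$.
\end{proof}

\subsection{Movable curves orthogonal to $D$}\hfill

By \cite{BDPP}, the dual of the pseudoeffective cone is the closed cone spanned by members of covering families of curves. Its elements are called \emph{movable}. So a pseudoeffective divisor $D$ is not big if and only if it is orthogonal to a nonzero movable class. The invariant $\kn(D)$ records how small a subvariety such classes can be made to meet.

\begin{proposition}\label{duality}
Let $D$ be a pseudoeffective divisor, $W\subsetneq X$ be a subvariety, and $E$ be a prime divisor on a model $X'$ with $\ord_E=\mult_W$. Then $D$ does not numerically dominate $W$ if and only if there is a movable class $\alpha$ on $X'$ with $D\cdot\alpha=0$ and $E\cdot\alpha>0$.

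In particular, if $D$ is not big, then such a class exists for $W=Y_{n-\kn(D)}$ and for no subvariety of smaller dimension. Moreover, $\kn(D)$ depends only on the set of movable classes on $X$ that are orthogonal to $D$.
\end{proposition}

\begin{proof}
If $\alpha$ exists, then $\mu_W(sD+A)\leq(A\cdot\alpha)/(E\cdot\alpha)$ for all $s$.

For the converse, consider the convex cone $\mc K:=\overline{\Eff}(X')-\R_{\geq0}D$. Its dual consists of the movable classes orthogonal to $D$. If all of them are orthogonal to $E$, then $-E$ lies in the closure of $\mc K$. Since $A$ is big on $X'$, it is an interior point of $\mc K$. Hence $A-yE\in\mc K$ for every $y>0$, which means that $D$ numerically dominates $W$. The assertion about $Y_{n-\kn(D)}$ now follows from the proof of Theorem \ref{main}.

Suppose that a pseudoeffective divisor $D'$ is orthogonal to every movable class on $X$ that is orthogonal to $D$. The same argument on $X$ gives, for every $s'$, an $s$ with $s'D'\leq sD+A$. Therefore $\kn(D')\leq\kn(D)$, and the last assertion follows.
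\end{proof}

\section{Addition and vanishing theorems}\label{appsec}

\subsection{Algebraic fiber spaces}\hfill

Let $f:X\to Y$ be a surjective morphism with connected fibers onto a smooth projective variety. We use the following consequence of the positivity theorem of Berndtsson-P\u{a}un (\cite{BP}) and the Ohsawa-Takegoshi theorem.

\begin{theorem}[{see \cite[Section 2]{Cao2} and \cite{De}}]\label{ext}
There is an ample Cartier divisor $H_0$ on $Y$ with the following property. If $\Theta'$ is an effective $\Q$-divisor such that $(X,\Theta')$ is klt and $m\Theta'$ is integral, then for a general fiber $F$ the restriction map
$$
H^0\big(X,m(K_{X/Y}+\Theta')+f^*H_0\big)\to H^0\big(F,m(K_F+\Theta'|_F)\big)
$$
is surjective.
\end{theorem}

\begin{theorem}\label{addition}
Let $(X,\Theta)$ be a log canonical pair with $\Theta$ effective, and $F$ be a very general fiber of $f$. Suppose that $D-(K_{X/Y}+\Theta)$ is nef and $D|_F$ is pseudoeffective. Then $D$ is pseudoeffective, and for every pseudoeffective divisor $Q$ on $Y$ we have
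$$
\kn(D+f^*Q)\geq\kn(D|_F)+\kn(Q).
$$
\end{theorem}

\begin{proof}
Put $d:=\dim Y$, $e:=\dim F$, $a:=\kn(D|_F)$, $b:=\kn(Q)$ and $k:=a+b$. Fix a very ample divisor $H$ on $Y$.

\smallskip
\noindent\emph{Step 1. Positivity along the fibers.}
For each integer $s\geq1$, choose a $\Q$-divisor $L_s\leq sD+2A$ such that $L_s-(sD+A)$ is ample. Then $\frac1sL_s-K_{X/Y}-\Theta$ is ample. Decreasing the coefficients of $\Theta$ slightly and adding a general ample $\Q$-divisor, we can write $\frac1sL_s\sim_\Q K_{X/Y}+\Theta_s$ with $(X,\Theta_s)$ klt.

For sufficiently divisible $m$, let $mM$ be the free part of $|mL_s+f^*H_0|$ on a model. The fiber $F$ is general with respect to each of these countably many linear systems. By Theorem \ref{ext}, the restriction of $M$ to $F$ is a normalized free part of the big divisor $L_s|_F$. For large $m$ we have $M\leq sD+3A$. Letting $s\to\infty$, we see that $D$ is pseudoeffective. We may now assume that $k\geq1$.

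Fix $R>0$. If $a\geq1$, then $\rho_a(L_s|_F)\to\infty$, by Theorem \ref{main} on $F$ together with (\ref{sides}) and the monotonicity of $\eps_a$. So we can fix $s$ and $m$ such that $M\leq sD+3A$, the divisor $M|_F$ is big, and
\begin{equation}\label{fiber}
M^a\cdot A^{e-a}\cdot F\geq R\;M^{a-1}\cdot A^{e-a+1}\cdot F.
\end{equation}
If $a=0$, we make the same choice without (\ref{fiber}).

\smallskip
\noindent\emph{Step 2. Positivity along the base.}
By Theorem \ref{main} on $Y$, we have $v_j(rQ+H)/v_b(rQ+H)\to0$ as $r\to\infty$ for every $j<b$. Taking normalized free parts of nearby $\Q$-divisors, we obtain nef and big divisors $P_r\leq rQ+2H$ on models of $Y$, for $r=1,2,\dots$, such that the numbers $w_j(r):=P_r^j\cdot H^{d-j}$ satisfy
$$
w_j(r)=o(w_b(r))\quad\text{for }j<b.
$$

\smallskip
\noindent\emph{Step 3. The sum.}
We keep $M$ fixed and let $r\to\infty$. The divisor $N_r:=M+P_r$ is nef and big on a suitable model of $X$. Put $\Omega:=H^{d-b}\cdot A^{e-a}$. Then
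$$
N_r^k\cdot\Omega\geq\binom kb w_b(r)\,(M^a\cdot A^{e-a}\cdot F).
$$
On the other hand, $P_r^j\cdot H^{d-b}=0$ for $j>b$, so
$$
N_r^{k-1}\cdot A\cdot\Omega=\sum_{j\leq\min\{b,k-1\}}\binom{k-1}jM^{k-1-j}\cdot P_r^j\cdot A\cdot\Omega.
$$
The term $j=b$ occurs only if $a\geq1$. It then equals
$$
\binom{k-1}bw_b(r)\,(M^{a-1}\cdot A^{e-a+1}\cdot F).
$$

Consider a term with $j<b$. Since $M$ is bounded by a multiple of $A$, (\ref{mono}) bounds this term by a constant times $P_r^j\cdot H^{d-b}\cdot A^{e+b-j}$. Represent $H^{d-b}\cdot A^{e+b-j}$ by a complete intersection $Z$ that is general with respect to all the models used. The last number is then the degree of $P_r^j$ on the strict transform of the cycle $f_*Z$, and this cycle does not depend on $r$. By Lemma \ref{restr} (1) on $Y$, the term is $O(w_j(r))=o(w_b(r))$.

Together with (\ref{fiber}), these estimates give
$$
N_r^k\cdot\Omega\geq\frac R2\,N_r^{k-1}\cdot A\cdot\Omega\quad\text{for }r\gg0.
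$$
Fix $c$ with $3A+2H\leq cA$; it does not depend on $R$. For $r\geq s$ we have $N_r\leq r(D+f^*Q)+cA$. Lemma \ref{minmax} now gives
$$
\rho_k\big(r(D+f^*Q)+cA\big)\geq\frac R{2^{n+1}n}\quad\text{for }r\gg0.
$$
Since $R$ is arbitrary and $\rho_k$ is homogeneous, condition (4) of Theorem \ref{main} holds for $D+f^*Q$.
\end{proof}

\subsection{Vanishing theorems}\hfill

For $k>\nb(D)$, the restricted volume of $D+tA$ along $Y_{n-k}$ tends to zero with $t$. Nevertheless $D$ itself remains big on $Y_{n-k}$ up to $k=\kn(D)$.

\begin{lemma}\label{big}
If $1\leq k\leq\kn(D)$, then $D|_{Y_{n-k}}$ is big.
\end{lemma}

\begin{proof}
Let $W:=Y_{n-k}$. By Theorem \ref{main}, there is an $s$ with $y:=\eps_k(sD+A)>A^n\geq1$. Let $L$ be one of the $\Q$-divisors used in the proof of Proposition \ref{box}, with $L-(sD+A)$ ample. The first coordinate takes a value at least $y$ on $\Delta_{X|W}(L)$. Hence $(L-yA)|_W$ is pseudoeffective if $k\geq2$, and $L\cdot W\geq y$ if $k=1$. Letting $L\to sD+A$, we get $sD|_W\geq(y-1)A|_W$ in the first case and $sD\cdot W\geq y-A^n>0$ in the second.
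\end{proof}

\begin{theorem}\label{vanishing}
Let $L$ be a pseudoeffective Cartier divisor.
\begin{enumerate}
\item Let $G_i$ be effective divisors whose classes converge to that of $L$. Suppose that for some $\delta\in(0,1)$ the ideal $\mc J:=\mc J(X,cG_i)$ is independent of $i$ and of $c\in[1-\delta,1+\delta]$. Then $H^q(X,\mc O_X(K_X+L)\otimes\mc J)=0$ for $q>n-\kn(L)$.
\item If $\mc O_X(L)\subseteq\Omega^p_X(\log\Theta)$ for a reduced simple normal crossing divisor $\Theta$, then $\kn(L)\leq p$.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) Let $l:=n-\kn(L)$; we may assume that $l<n$. Put $\mc F:=\mc O_X(K_X+L)\otimes\mc J$. Choose $A$ so ample that $\mc F(jA)$ has no higher cohomology for any $j\geq1$. Take a flag that is also general with respect to all the $G_i$, and let $W:=Y_l$. Multiplier ideals commute with restriction to general members of a free linear system (\cite[Example 9.5.9]{Laz}). So $\mc J_W:=\mc J\cdot\mc O_W$ equals $\mc J(W,cG_i|_W)$ for $|c-1|\leq\delta$. The Koszul complex of $H_1,\dots,H_l$ gives
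$$
H^q(X,\mc F)\simeq H^{q-l}(W,\mc O_W(K_W+L)\otimes\mc J_W)\quad\text{for }q>l.
$$

By Lemma \ref{big}, we can write $L|_W\equiv A'+B$ with $A'$ ample and $B$ effective. Choose $\lambda\in(0,1]$ such that $(W,\lambda B)$ is klt, and put $\eta:=\lambda\delta/(1+\delta)$. Let $\Gamma:=(1-\eta)G_i|_W+\eta B$, where $i$ is so large that
$$
L|_W-\Gamma\equiv\eta A'+(1-\eta)(L-G_i)|_W
$$
is ample. We claim that $\mc J(W,\Gamma)=\mc J_W$. The inclusion $\subseteq$ holds because $\eta<\delta$. Conversely, let $g$ be a local section of $\mc J_W$, and $v$ be a divisorial valuation on $W$ with log discrepancy $a(v)$, centered where $g$ is defined. Then $(1+\delta)v(G_i|_W)<v(g)+a(v)$ and $\lambda v(B)<a(v)$. Therefore
$$
v(\Gamma)<\Big(\frac1{1+\delta}+\frac\eta\lambda\Big)(v(g)+a(v))=v(g)+a(v),
$$
which proves the claim. The Nadel vanishing theorem (\cite[Theorem 9.4.8]{Laz}) now shows that $\mc O_W(K_W+L)\otimes\mc J_W$ has no higher cohomology.

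(2) Suppose that $\kn(L)\geq p+1$, and let $W:=Y_{n-p-1}$, which we may assume to be transversal to $\Theta$. A nonzero alternating $p$-form restricts nontrivially to a general subspace of dimension $p+1$. So for a very general flag, the induced map $\mc O_W(L)\to\Omega^p_W(\log\Theta|_W)$ is nonzero. The Bogomolov-Sommese theorem (\cite[Corollary 6.9]{EV}) gives $\kappa(L|_W)\leq p$. This contradicts Lemma \ref{big}.
\end{proof}

\section{Examples}\label{exsec}

Both examples are of the following kind. Let $Q_1,\dots,Q_r$ be line bundles on a smooth projective variety $B$, and let
$$
X:=\P(\mc O\oplus Q_1)\times_B\dots\times_B\P(\mc O\oplus Q_r).
$$
The $j$-th factor gives two disjoint divisors $S_j$ and $S_j'\sim S_j-Q_j$, where $S_j$ lies in the tautological class. In particular, $S_j^2=S_j\cdot Q_j$. For a line bundle $N$ on $B$, we have
\begin{equation}\label{sections}
H^0\Big(X,N+\sum m_jS_j\Big)=\bigoplus_{0\leq u_j\leq m_j}H^0\Big(B,N+\sum u_jQ_j\Big),
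\end{equation}
and the summand indexed by $u$ vanishes to order $m_j-u_j$ along $S_j$.

For $y_j>0$ and a divisor $N$ on $B$, the divisor $N+\sum y_jS_j$ is ample if $N+\sum_{j\in J}y_jQ_j$ is ample for every $J\subseteq\{1,\dots,r\}$. Indeed, it is nef because no curve lies in both $S_j$ and $S_j'$, and the condition is open.

In each example we construct ample divisors $N_s$, for $s\geq1$, and a constant $C$ with two properties:
\begin{equation}\tag{$*$}\label{star}
N_s\leq C(sD+N_1),\qquad M_m\leq CN_s.
\end{equation}
In the second, $s$ is rational and $M_m$ is any normalized free part of $sD+N_1$. By (\ref{mono}), these imply $v_j(sD+A)\asymp N_s^j\cdot A^{n-j}$.

We fix an elliptic curve $E$. Let $P$ be the diagonal of $E\times E$ minus the two axes. Then $P^2=-2$, and $P$ is orthogonal to the fibers of both projections.

\begin{example}\label{ex1}
Let $1\leq a\leq k\leq n-1$ and $r:=k-a$. Choose a smooth curve $Z$ with maps $f_1,\dots,f_r:Z\to E$ that induce linearly independent homomorphisms on its Jacobian. A general complete intersection curve in $E^{r+1}$ will do. On $Z\times E$, let $F$ and $G$ be fibers of the projections to $Z$ and $E$, and put $Q_j:=(f_j\times\mathrm{id})^*P$.

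The $Q_j$ are numerically independent and orthogonal to $F$ and $G$. So $\|u\|^2:=-(\sum u_jQ_j)^2$ is a positive definite form. Translations by $E$ show that the surface has no negative curves. Hence $xF+yG+\sum u_jQ_j$ is pseudoeffective, or equivalently nef, exactly when $x,y\geq0$ and $2xy\geq\|u\|^2$.

Let $B:=Z\times E\times\P^{a-1}\times\P^{n-k-1}$, so that $\dim X=n$. Let $H$ and $H'$ be hyperplanes in the last two factors; they are zero if the factor is a point. Put
$$
D:=F+H+\sum S_j,\qquad N_s:=s(F+H)+\sqrt s\sum S_j+cG+H'.
$$
For a sufficiently large integer $c$, every $N_s$ is ample. Clearly $N_s\leq sD+N_1$. A nonzero summand of (\ref{sections}) for $m(sD+N_1)$ satisfies $\|u\|^2\leq2m^2(s+1)c$, so $u_j=O(m\sqrt s)$. Removing the resulting fixed multiples of the $S_j$ gives the second half of (\ref{star}).

Give $F$ and $H$ weight $1$, give $S_j$ and $Q_j$ weight $\frac12$, and give $G$ and $H'$ weight $0$. Then $N_s$ is obtained from $N_1$ by multiplying each term by $s$ to the power of its weight. Using $S_j^2=S_j\cdot Q_j$, we see that every nonzero monomial of degree $n$ in these divisors has weight $w:=(a+k)/2$. Hence
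$$
N_s^n=s^wN_1^n,\qquad N_s^k\cdot(G+H')^{n-k}=s^w\,N_1^k\cdot(G+H')^{n-k}>0.
$$
So $\vol(sD+A)\asymp s^w$, and $\vol(sD+A)/v_k(sD+A)$ is bounded.

A numerically nonzero monomial of degree $j$ has at most $a$ factors of weight $1$. Thus $v_j(sD+A)=O(s^{(a+j)/2})$. For $j=k-1$ this is $o(s^w)$, so Theorem \ref{main} gives $\kn(D)=k$. For $j=a+1$ it is $o(s^{a+1})$, so $\nb(D)\leq a$. Since $\kappa(D)\geq\kappa(F+H)=a$, we conclude that $\kappa(D)=\nb(D)=a$.
\end{example}

In Example \ref{ex1}, all sides of intermediate size have order $\sqrt t$. In the next example, many of them are only slightly longer than $t$. Each such side adds $1$ to $\kn(D)$ but very little to the growth of sections.

\begin{example}\label{ex2}
Let $B:=(E\times E)^r$, so that $\dim X=3r$. Let $F_j$ and $G_j$ be fibers of the two projections of the $j$-th factor, and $P_j$ be the copy of $P$ on it. On this factor, $xF_j+yG_j+uP_j$ is pseudoeffective, or equivalently nef, exactly when $x,y\geq0$ and $xy\geq u^2$. With $F_{r+1}:=0$, put
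$$
Q_j:=P_j+F_{j+1},\qquad D:=F_1+S_1+\dots+S_r.
$$
For $s\geq1$, let $y_j:=s^{2^{-j}}$, so that $y_0=s$ and $y_j^2=y_{j-1}$. Define
$$
N_s:=\sum_{j=1}^r\big(y_{j-1}F_j+2G_j+y_jS_j\big).
$$
This divisor is ample because $2y_{j-1}>y_j^2$.

We verify (\ref{star}). Since $S_j-Q_j$ is effective and $y_{j-1}F_j+G_j+y_jP_j$ is nef, we have
$$
y_jF_{j+1}\leq y_jS_j-y_jP_j\leq y_jS_j+y_{j-1}F_j+G_j.
$$
By induction, $y_{j-1}F_j\leq sD+\sum_iG_i$ for every $j$. This gives the first half of (\ref{star}).

Now consider the summand of (\ref{sections}) for $m(sD+N_1)$ indexed by $u$, and put $u_0:=ms$. By the K\"unneth formula, it is
\begin{equation}\label{kunneth}
\bigotimes_{j=1}^rH^0\big(E\times E,\ (m+u_{j-1})F_j+2mG_j+u_jP_j\big).
\end{equation}
If it is nonzero, then $u_j^2\leq2m(m+u_{j-1})$ for every $j$. By induction,
\begin{equation}\label{chain}
u_j\leq4my_j.
\end{equation}
Therefore
$$
M_m\leq sF_1+\sum(F_j+2G_j+4y_jS_j)\leq4N_s,
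$$
which is the second half of (\ref{star}).

Give $F_j$ weight $2^{1-j}$, give $P_j$ and $S_j$ weight $2^{-j}$, and give $G_j$ weight $0$. Again $N_s$ is obtained from $N_1$ by scaling according to the weights. The relations $S_j^2=S_j\cdot Q_j$ are homogeneous. They reduce every monomial to a sum of monomials in which each $S_j$ occurs at most once. In a numerically nonzero monomial of this form, the factors among $F_j,G_j,P_j$ have total weight at most $2^{1-j}$, with equality when there are two of them. So the weight of the monomial is at most
$$
w:=\sum_{j=1}^r(2^{1-j}+2^{-j})=3(1-2^{-r}),
$$
with equality in degree $3r$. To have weight $w$, the monomial must contain every $S_j$ and at least one divisor from every factor of $B$. So its degree must be at least $2r$.

It follows that $\vol(sD+A)\asymp s^w$ and $v_{2r-1}(sD+A)=o(s^w)$. Moreover,
$$
N_s^{2r}\cdot G_1\cdots G_r=s^w\,N_1^{2r}\cdot G_1\cdots G_r>0,
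$$
so $\vol(sD+A)/v_{2r}(sD+A)$ is bounded. Theorem \ref{main} gives $\kn(D)=2r$. Since $F_1^2=0$, we also have $v_2(sD+A)=O(s^{3/2})$. Hence $\kappa(D)=\nb(D)=1$.

It remains to count sections. For any Cartier divisor $A'$, there is an integer $m\geq1$ such that $mN_1-A'$ is linearly equivalent to an effective divisor. Fix this $m$, and take $s:=p/m$ for an integer $p\geq m$. Then $h^0(pD+A')\leq h^0(m(sD+N_1))$. By (\ref{chain}), there are $O(y_1\cdots y_r)$ nonzero summands (\ref{kunneth}). An effective line bundle $xF_j+yG_j+uP_j$ has at most $(x+1)(y+1)$ sections, as one sees by adding $F_j+G_j$ and applying Riemann-Roch. So each summand has dimension $O(y_0\cdots y_{r-1})$. We conclude that
$$
h^0(X,pD+A')=O(p^{w})\quad\text{with }w<3.
$$
Thus $\kappa^+_\sigma(D)\leq3$, while $\kn(D)=2r$. The two invariants already differ for $r=2$.
\end{example}

\end{document}
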